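\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}

\DeclareMathOperator{\ex}{ex}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bl}{\one_{\mathrm{bl}}}

\title{Tur\'an $K_t^-$-densities of complete 3-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_t$ be the complete $3$-graph on $t$ vertices, and let $K_t^-$ be $K_t$ with one edge removed. Falgas-Ravry and Vaughan determined the largest limiting density $\pi_{K_t^-}(K_t)$ of $K_t^-$ in a $K_t$-free $3$-graph for $t=4,5$, and conjectured its value in general. We decide their conjecture for every $t$. For odd $t$ it is true:
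\[\pi_{K_t^-}(K_t)=\frac{t!}{3}\left(\frac{\sqrt2}{t-1}\right)^{t-1},\]
and the extremal $3$-graph on $n$ vertices is unique for large $n$. For even $t\ge6$ it is false, although the conjectured value is correct up to a factor of $1.29$.

The upper bounds come from a $3$-uniform analogue of Zykov's theorem: a $K_{s+1}$-free $3$-graph on $n$ vertices has at most $(\sqrt2\,n/s)^s$ copies of $K_s$. For even $s$ and large $n$ we also show that the construction proposed by Frankl, Gryaznov and Talebanfard uniquely maximises the total number of cliques. The proofs use entropy and need no computer.
\end{abstract}

\section{Introduction}

\subsection{Basic notation and definitions}

A \emph{$3$-graph} $G$ consists of a vertex set $V(G)$ and a set $E(G)$ of triples of vertices, called edges. A set of vertices is \emph{independent} if it contains no edge, and is a \emph{clique} if all its triples are edges. For a $3$-graph $H$ on $h$ vertices, $e_H(G)$ is the number of $h$-sets inducing $H$ in $G$. We write $\ex_H(n,K_t)$ for the maximum of $e_H(G)$ over $K_t$-free $3$-graphs on $n$ vertices. The \emph{Tur\'an $H$-density} of $K_t$ is
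\[\pi_H(K_t)=\lim_{n\to\infty}\ex_H(n,K_t)\Big/\binom nh .\]
When $H$ is an edge this is the Tur\'an density $\pi(K_t)$. We abbreviate $(S\setminus\{x\})\cup\{u\}$ to $S-x+u$, and $\max(y,0)$ to $y_+$.

\subsection{Previous work on complete 3-graphs}

Tur\'an's $K_4$-free construction is the balanced blow-up of $(\{1,2,3\},\{112,223,331,123\})$. It has edge density $5/9$, and he conjectured that $\pi(K_4)=5/9$. Falgas-Ravry and Vaughan~\cite{FRV} used flag algebras to show that it is optimal for a related problem, namely that $\pi_{K_4^-}(K_4)=16/27$. They also proved that $\pi_{K_5^-}(K_5)=5/8$.

For general $t$ they considered the following $K_t$-free $3$-graph $G_t(n)$. If $t$ is odd, split $n$ vertices as equally as possible into $(t-1)/2$ classes, and take all triples not contained in a class. If $t$ is even, do the same with $(t-4)/2$ classes of about $2n/(t-1)$ vertices and one class of about $3n/(t-1)$ vertices, and put Tur\'an's construction inside the last class. The $K_t^-$-density of $G_t(n)$ tends to
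\[
\gamma_t=\frac{t!}{3}\left(\frac{\sqrt2}{t-1}\right)^{t-1}\quad(t\text{ odd}),\qquad
\gamma_t=\frac{t!\,(5t-8)\,2^{(t-6)/2}}{3(t-1)^t}\quad(t\text{ even}).
\]

\begin{conjecture}[Falgas-Ravry, Vaughan~\cite{FRV}]\label{conj}
Among $K_t$-free $3$-graphs on $n$ vertices, $G_t(n)$ uniquely maximises the number of copies of $K_t^-$. In particular $\pi_{K_t^-}(K_t)=\gamma_t$.
\end{conjecture}

They conjectured too that $G_t(n)$ maximises the number of edges. Ma and Zhao~\cite{MZ} have recently disproved this for all $t\ge5$. As far as we know, Conjecture~\ref{conj} has remained open for every $t\ge6$.

The problem is closely tied to counting cliques, which for graphs was settled by Zykov~\cite{Z}. Bodn\'ar~\cite{B} proved that $\pi_{K_4}(K_5)=3/8$, and that in general
\begin{equation}\label{bodnar}
\pi_{K_s}(K_{s+1})\le\prod_{j=2}^{s-1}\left(1-\binom j2\Big/\binom s2\right)=\left(4/\mathrm e^2+o(1)\right)^s .
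\end{equation}
Frankl, Gryaznov and Talebanfard~\cite[Conjecture 14]{FGT} conjectured an upper bound on the total number of cliques in a hypergraph of given clique number. For $K_t$-free $3$-graphs with $t$ odd, their proposed extremal example is $G_t(n)$. Chen, Deng, Hou, Liu and Zhang~\cite{CDHLZ} confirmed this for $t=5$ and large $n$.

\subsection{Entropy and random orderings}

We pass to the complement and reveal a random maximum independent set in a random order. This is the method of Radhakrishnan's proof of Bregman's theorem~\cite{R} and of the coding lemma of Paturi, Pudl\'ak and Zane~\cite{PPZ}. Entropy was applied to Tur\'an problems by Chao and Yu~\cite{CY}.

Guessing each new vertex uniformly from those still available only gives the exponential rate in~\eqref{bodnar}. We bias the guess against vertices that would exclude many others. (Biased guessing appears in a different form in~\cite{HKZZ}.) The resulting estimate is sharp for $G_t(n)$ with $t$ odd, but some independent sets contribute too much to it. We show that the excess can be passed on to sets obtained by exchanging one vertex.

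\subsection{Contents and structure of the paper}

The following table summarises our results.
\begin{center}
\begin{tabular}{lll}
Result & Range & Construction\\ \hline
$\ex_{K_s}(n,K_{s+1})\le(\sqrt2\,n/s)^s$ & $s\ge2$, all $n$ & \\
$\pi_{K_s}(K_{s+1})=s!\,(\sqrt2/s)^s$ & $s$ even & $G_{s+1}(n)$, unique for large $n$\\
$\pi_{K_t^-}(K_t)=\gamma_t$ & $t$ odd & $G_t(n)$, unique for large $n$\\
$\gamma_t<\pi_{K_t^-}(K_t)<1.29\,\gamma_t$ & $t\ge6$ even & $G_t(n)$ with new class sizes\\ \hline
\end{tabular}
\end{center}
We do not find the exact density for even $t\ge6$, nor the extremal $3$-graphs for small $n$. Section~2 states the results and gives the short deductions. Section~3 proves the upper bound, and Section~4 identifies the extremal $3$-graphs.

\section{Main results}

\subsection{A general upper bound}

\begin{theorem}\label{main}
For all $s\ge2$ and all $n$,
\[\ex_{K_s}(n,K_{s+1})\le\left(\sqrt2\,n/s\right)^s .\]
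\end{theorem}

The proof is in Section~3. The theorem lowers the rate $4/\mathrm e^2$ in~\eqref{bodnar} to $\sqrt2/\mathrm e$. For even $s$ the bound is attained asymptotically by $G_{s+1}(n)$.

\begin{corollary}\label{upper}
For all $t\ge3$,
\[\pi_{K_t^-}(K_t)\le\frac{t!}{3}\left(\frac{\sqrt2}{t-1}\right)^{t-1},\]
with equality when $t$ is odd.
\end{corollary}

\begin{proof}
A copy of $K_t^-$ contains three copies of $K_{t-1}$, so every $3$-graph $G$ on $n$ vertices satisfies
\begin{equation}\label{double}
3\,e_{K_t^-}(G)\le(n-t+1)\,e_{K_{t-1}}(G).
\end{equation}
Now apply Theorem~\ref{main}. The lower bound for odd $t$ is given by $G_t(n)$.
\end{proof}

\subsection{Forbidding $K_t$ for odd $t$}

In Section~4 we sharpen this to an exact result.

\begin{theorem}\label{exact}
Let $t\ge5$ be odd and let $n$ be sufficiently large. Among $K_t$-free $3$-graphs on $n$ vertices, $G_t(n)$ is the unique maximiser, up to isomorphism, of each of the following: the number of copies of $K_t^-$, the number of copies of $K_{t-1}$, and the total number of cliques.
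\end{theorem}

By the theorem of Ma and Zhao, it follows that for these $t$ and large $n$ no $K_t$-free $3$-graph maximises both the number of edges and the number of copies of $K_t^-$.

\subsection{Forbidding $K_t$ for even $t$}

\begin{proposition}
For every even $t\ge6$,
\[\gamma_t<\pi_{K_t^-}(K_t)\le\frac{4\sqrt2\,(t-1)}{5t-8}\,\gamma_t<1.29\,\gamma_t.\]
Moreover, if $\pi_{K_t^-}(K_t)/\gamma_t\to1$ as $t\to\infty$ through even values, then $\pi(K_4)=5/9$.
\end{proposition}

\begin{proof}
The upper bound is Corollary~\ref{upper}. Let $k=(t-4)/2$ and $3a+2kb=t-1$. Take $k$ classes of size $2bn/(t-1)$, one class of size $3an/(t-1)$, and all triples not contained in a class. In the last class put a $K_4$-free $3$-graph with edge density $\sigma$ and $K_4^-$-density $\sigma'$. The result is $K_t$-free, and its limiting $K_t^-$-density is
\[\frac{t!\,2^{k-1}}{(t-1)^t}\left(\frac{27}4\sigma'a^4b^{2k}+6k\sigma a^3b^{2k+1}\right).\]
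Take $\sigma=5/9$, $\sigma'=16/27$, $a=1-2kx$ and $b=1+3x$. At $x=0$ the density is $\gamma_t$, and the bracket has derivative $-8k+10k>0$. This gives the strict lower bound.

Taking instead $a=b=1$ and $\sigma=\pi(K_4)$ gives
\[\pi_{K_t^-}(K_t)/\gamma_t\ge 9(t-4)\pi(K_4)/(5t-8),\]
which implies the last assertion.
\end{proof}

Thus even an approximate form of Conjecture~\ref{conj} for large even $t$ would imply Tur\'an's conjecture for $K_4$.

\section{Counting maximum independent sets}

\subsection{Links and weights}

Fix $s\ge2$. Let $G$ be a $3$-graph on $n$ vertices with no independent $(s+1)$-set, and let $\I\neq\emptyset$ be its family of independent $s$-sets. Put $L=\ln2$ and $\eps=s/(2n)$. The \emph{weight} of a vertex set $U$ is $\|U\|=\eps|U|$, so $V(G)$ has weight $s/2$.

For $S\in\I$ and $u\notin S$, the \emph{link} $G_u=G_u(S)$ is the graph formed by the pairs $yz\subseteq S$ with $uyz\in E(G)$. We discard isolated vertices. The link has at least one edge. A \emph{centre} of $G_u$ is a vertex $x$ lying in all its edges; equivalently, $S-x+u\in\I$. So a link is a \emph{single edge} (two centres), a \emph{star} with at least two edges (one centre), or a \emph{non-star} (no centre).

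Let $d_{xz}$ be the weight of $\{u:G_u=\{xz\}\}$. For a pair $(S,x)$ with $x\in S$, let $e$ be the weight of the vertices whose link is a star with centre $x$, and set
\[d=\sum_{z}d_{xz},\qquad r=d+e,\qquad c=\sum_{\{y,z\}\subseteq S-x,\ y\ne z}d_{xy}d_{xz}.\]
In a disjoint union of $s/2$ equal cliques, $r=1-o(1)$ and $e=c=0$. Let
\[\beta(r)=10^{-4}\min\left(1,(r-1)^2\right).\]

\begin{proposition}\label{key}
With $S$ uniformly distributed on $\I$,
\[\ln|\I|\le s\ln\left(\sqrt2\,n/s\right)-\E_S\sum_{x\in S}\beta\bigl(r(S,x)\bigr)+O_s(1/n).\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} from Proposition~\ref{key}]
Let $G$ be the complement of a $K_{s+1}$-free $3$-graph. Replace each vertex by $j$ copies. As edges take the triples lying over edges of $G$ and the triples containing two copies of one vertex. The new $3$-graph has no independent $(s+1)$-set and has at least $j^s|\I|$ independent $s$-sets. Apply the proposition to it and let $j\to\infty$.
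\end{proof}

\subsection{The entropy estimate}

For an independent set $A$, let $U_A$ be the set of $u\notin A$ such that $A+u$ is independent. Define a graph on $U_A$ by writing $u\sim v$ if $uvz\in E(G)$ for some $z\in A$. Let $D_u$ be the weight of the neighbourhood of $u$ in this graph, and put
\[\lambda_u=2^{-D_u},\qquad f_u=\lambda_u\exp\Bigl(L\eps\sum_{v\sim u}(\lambda_v-\lambda_u)\Bigr).\]
These quantities depend only on $A$ and $u$.

\begin{lemma}\label{smooth}
$\sum_{u\in U_A}f_u\le\sum_{u\in U_A}\lambda_u$.
\end{lemma}

\begin{proof}
If $D_u=0$ then $f_u=\lambda_u$. Otherwise, by convexity,
\[f_u-\lambda_u\le\eps\sum_{v\sim u}\lambda_u\,\frac{\exp(LD_u(\lambda_v-\lambda_u))-1}{D_u}.\]
Consider an edge $uv$ with $D_u\ge D_v$, and put $\xi=L(\lambda_v-\lambda_u)\ge0$. Its two terms add up to
\[\eps\xi\int_0^1\bigl(\lambda_u\exp(y\xi D_u)-\lambda_v\exp(-y\xi D_v)\bigr)\,dy.\]
This is at most $0$ if $\xi(D_u+D_v)\le L(D_u-D_v)$. Write $D_u=a+b$ and $D_v=a-b$. Since $\sinh$ is convex on $[0,\infty)$,
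\[\lambda_v-\lambda_u=2^{1-a}\sinh(Lb)\le(b/a)\,2^{1-a}\sinh(La)\le b/a,\]
which is the required inequality.
\end{proof}

Fix $S\in\I$. For a function $F$ on the proper subsets of $S$, let
\[\langle F\rangle=\sum_{A\subsetneq S}\frac{|A|!\,(s-|A|-1)!}{s!}F(A)=\int_0^1\frac{\E F(A_\tau)}{1-\tau}\,d\tau .\]
Here $A_\tau$ contains each element of $S$ independently with probability $\tau$, and $F(S)=0$. We write $\E_x$ and $\PP_x$ when $A$ is the set of predecessors of $x$ in a uniformly random ordering of $S$. Thus $\E_xF=\langle F\one_{x\notin A}\rangle$.

Given $A\subsetneq S$, call $u\in U_A\setminus S$ \emph{blocked} if $G_u$ has no centre outside $A$. Write $\bl$ for the indicator of this event, and $\nu$ for the number of $x\in S\setminus A$ with $x\sim u$. A vertex whose link is a single edge is never blocked. A neighbour $u$ of $x\in S\setminus A$ is blocked exactly when $x$ is not a centre of $G_u$. Hence
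\[D_x=X+Y+\ell,\]
where $X=\sum_{z\in A}d_{xz}$, where $Y\le e$ is the weight of the neighbours whose link is a star with centre $x$, and where $\ell$ is the weight of the blocked neighbours. Put $m=r+e+X$, and define
\begin{align*}
\Psi&=\E_x\,(m+L\ell)\,2^{-X-Y-\ell},\\
N&=(1-L)\,\eps\,\E_x\sum_{u\sim x,\ u\text{ blocked},\ \nu\le2}(1-\lambda_u),\\
J_u&=\langle\bl\,(2-L\nu)_+\rangle .
\end{align*}
The first two depend on $(S,x)$, and the last on $(S,u)$.

\begin{lemma}\label{entropy}
\[\ln|\I|-s\ln\left(\sqrt2\,n/s\right)\le\E_S\Bigl[\sum_{x\in S}(\Psi-N)+\eps\sum_{u\notin S}J_u\Bigr]-s+O_s(1/n).\]
\end{lemma}

\begin{proof}
A random variable $x$ has entropy at most $\E(-\ln q_x)+\sum_uq_u-1$, for any positive numbers $q_u$ indexed by a set containing its values. Take a uniformly random ordered member of $\I$, which has entropy $\ln(s!\,|\I|)$. Apply this bound to each entry conditioned on its predecessors $A$, with $q_u=2\eps f_u/(s-|A|)$ for $u\in U_A$. By Lemma~\ref{smooth},
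\[\ln|\I|-s\ln(n/s)+s\le\E_S\Bigl[\sum_{x\in S}\E_x\Bigl(LD_x+L\eps\sum_{u\sim x}(\lambda_x-\lambda_u)\Bigr)+\Bigl\langle\sum_{u\in U_A}2\eps\lambda_u\Bigr\rangle\Bigr].\]
The neighbours of $x$ lie in $U_A\setminus U_{A+x}$, so in every ordering the terms $LD_x$ sum to at most $Ls/2$. The vertices $u\in S$ contribute $O_s(1/n)$ to the last sum.

If $u\in U_A\setminus S$ is not blocked, share $2\eps\lambda_u$ equally among the centres of $G_u$ outside $A$. The map
\[(S,x,u,A)\mapsto(S-x+u,u,x,A)\]
is an involution on the quadruples in which $x\notin A$ is a centre of $G_u(S)$. It preserves the set $\{z\in S-x:xuz\in E(G)\}$, and hence the number of centres outside $A$. After averaging over $S$ we may therefore replace $\lambda_u$ by $\lambda_x$ in each share. The shares of $x$ then total $(d+X+2e)\lambda_x=m\lambda_x$.

By the same involution, the terms $\lambda_x-\lambda_u$ with $u$ unblocked cancel. What remains is $(m+L\ell)\lambda_x$ for each $x\in S\setminus A$, and $\eps(2-L\nu)\lambda_u$ for each blocked $u$. Finally,
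\[(2-L\nu)\lambda_u\le(2-L\nu)_+-(1-L)\,\nu\,\one_{\nu\le2}\,(1-\lambda_u).\qedhere\]
\end{proof}

We regard $\Psi-N$ and $\eps J_u$ as charges on the pairs $(S,x)$ and $(S,u)$. The rest of the proof redistributes them.

\subsection{Links with several edges}

By a \emph{$2$-matching} we mean the graph consisting of two disjoint edges. For $x\in S$ not a centre of $G_u$, let $P_{ux}=\PP_x(u\sim x)$ and
\[a_{ux}=\frac{P_{ux}}6+\begin{cases}
1/18&\text{if $G_u$ has exactly three vertices, one of which is $x$,}\\
1/24&\text{if $G_u$ properly contains a $2$-matching}\\
&\quad\text{and $x$ is in a vertex cover of $G_u$ of size two,}\\
0&\text{otherwise.}\end{cases}\]
If $x$ is a centre, put $P_{ux}=a_{ux}=0$. We shall move a charge $\eps a_{ux}$ from $(S,x)$ to $(S,u)$.

\begin{lemma}\label{outside}
The quantity $J_u+\sum_xa_{ux}$ is $0$ if $G_u$ is a single edge, at most $\frac12-\frac L3$ if it is a star, and at most $2-L$ if it is a non-star.
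\end{lemma}

\begin{proof}
The first case is immediate. In each ordering of $S$ exactly one $x$ has $u\sim x$, namely the first to complete an edge of $G_u$. So $\sum_xP_{ux}\le1$, with equality for non-stars.

For a star with two edges, $J_u=(2-2L)/6$, and each leaf has $P_{ux}=1/6$ and $a_{ux}=1/12$. For a larger star, $J_u=0$ because $3L>2$, and $\sum_xa_{ux}\le1/6$.

For a non-star, $u$ is blocked exactly when $A$ contains no edge of $G_u$. So $J_u$ cannot increase when edges are added to $G_u$. As $\langle\bl\nu\rangle=1$, we have
\[J_u=2\langle\bl\rangle-L+\langle\bl(L\nu-2)_+\rangle .\]
The last term is $0$ if always $\nu\le2$, and is below $0.03$ if always $\nu\le3$. Integration gives the following values.
\begin{center}
\begin{tabular}{llcc}
$G_u$ & probability $u$ is blocked by $A_\tau$ & $\langle\bl\rangle$ & $\max\nu$\\ \hline
$2$-matching & $(1-\tau^2)^2$ & $11/12$ & 2\\
triangle, or $3$-edge path & $(1-\tau)^2(1+2\tau)$ & $5/6$ & 2\\
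$2$-edge path and a disjoint edge & $(1-\tau)(1+\tau-\tau^2)(1-\tau^2)$ & $47/60$ & 3\\
three disjoint edges & $(1-\tau^2)^3$ & $7/10$ & 3\\ \hline
\end{tabular}
\end{center}
Thus a $2$-matching has $J_u=11/6-L$ and $\sum_xa_{ux}=1/6$. Every other non-star contains a graph from the last three rows, so it has $J_u\le5/3-L$. It also has $\sum_xa_{ux}\le1/3$. This is clear for the triangle, and otherwise all covers of size two lie within the four vertices of a fixed $2$-matching.
\end{proof}

\subsection{The main term}

Fix $(S,x)$ and put
\[\Phi=\E_x\,m2^{-X-Y},\qquad T=\frac L2+\Bigl(1-\frac L2\Bigr)r+\Bigl(\frac12-\frac L6\Bigr)e,\qquad B(r)=\frac L2+\frac{1-L}2\,r-r2^{-r}.\]
Our aim is to bring the charge of $(S,x)$ down to $T-\beta(r)$. Note that
\[T-B(r)=\frac r2+r2^{-r}+\Bigl(\frac12-\frac L6\Bigr)e.\]
When $r\le1$ we write
\[\eta=1-r,\qquad\kappa=L\eta(1+\eta/2),\qquad p=1-2^{-e}\le\min(e,1/2).\]

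\begin{lemma}\label{face}
If $r\le1$, then for some $\alpha\in[\frac16,\frac14]$,
\[\Phi\le T-B(r)+\frac c{12}+\frac{\kappa c}6+\alpha p\Bigl(\eta-\frac34p\Bigr).\]
If $r\ge1$, then $\Phi\le T-B(r)+c/(12r)$.
\end{lemma}

\begin{proof}
Suppose first that $r\le1$. On $[0,d]$ let $\phi(y)=(r+e+y)2^{-y}$, with end values $\phi_0=r+e$ and $\phi_1=2r2^{-d}$. Both $\phi''$ and $\phi''''$ are negative there. We claim that
\begin{equation}\label{phi}
\E_x\phi(X)\le\frac{\phi_0+\phi_1}2+\frac c{12}+\frac{\kappa c}6.
\end{equation}
This is trivial if $d=0$. Otherwise let
\[\omega=\frac{\phi'(0)-\phi'(d)}d=\frac12+L\eta+(1-2Lr)\Bigl(\frac{1-2^{-d}}d-\frac12\Bigr).\]
The last bracket lies in $[0,\frac15]$, and $1-2Lr\le\frac32\eta^2$. Hence $\omega\le\frac12+\kappa$. The function
\[\phi(y)+\phi(d-y)-\phi_0-\phi_1-\omega y(d-y)\]
has double zeros at $0$ and $d$ and a negative fourth derivative. By the error formula for Hermite interpolation it is nonpositive on $[0,d]$. Since $X$ and $d-X$ have the same distribution and $\E_xX(d-X)=c/3$, we obtain~\eqref{phi}.

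Next suppose $e>0$, so that $2^{-Y}\le1-pY/e$ by convexity. For each star with centre $x$, choose two leaves and consider the event that $A$ contains at least one of them. This event has probability $2/3$. For $z\in S-x$, its intersection with $\{z\notin A\}$ has probability $1/6$ if $z$ is a chosen leaf, and $1/4$ otherwise. By concavity $\phi(X)\ge\phi_0(1-X/d)+\phi_1X/d$, where the right side is read as $\phi_0$ if $d=0$. Averaging over the stars gives some $\alpha\in[\frac16,\frac14]$ with
\[\Phi\le\E_x\phi(X)-p\bigl(\alpha\phi_0+(\tfrac23-\alpha)\phi_1\bigr).\]
This also holds if $e=0$. Now use~\eqref{phi}, the identity $\phi_1=2r2^{-r}/(1-p)$, and $2r2^{-r}\le1$. We get
\[\Phi-T+B(r)-\frac c{12}-\frac{\kappa c}6\le\frac{Le}6-\alpha p(r+e)+\Bigl(\alpha-\frac16\Bigr)\frac p{1-p}.\]
As $Le=\sum_{j\ge1}p^j/j$, the right side equals
\[\alpha\eta p+\sum_{j\ge2}\Bigl(\frac1{6j}-\frac\alpha{L(j-1)}+\alpha-\frac16\Bigr)p^j.\]
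We need the series to be at most $-\frac34\alpha p^2$, and by linearity it suffices to check the two extreme values of $\alpha$. For $\alpha=1/6$ all coefficients are negative and the first is below $-0.15$. For $\alpha=1/4$ the first three are below $-0.194$, $-0.041$ and $0.005$, and the rest are below $1/12$. Since $p\le1/2$, the series is then at most $-0.19p^2$. This proves the first part.

Now let $r\ge1$ and $Z=(X+Y)/r\in[0,1]$. The argument above is valid for any value of $\eps$. Applying it with all weights divided by $r$ gives
\[\E_x\,m2^{-Z}\le r+\Bigl(\frac12-\frac L6\Bigr)e+\frac c{12r}.\]
We have $m2^{-Z}\ge r(1+Z)2^{-Z}\ge r$ and $\E_xZ\ge1/2$. Also $2^{-(r-1)Z}\le1-(1-2^{1-r})Z$. Therefore
\[\Phi\le\E_x\,m2^{-Z}-\frac r2\left(1-2^{1-r}\right)\le T-B(r)+\frac c{12r}.\qedhere\]
\end{proof}

\subsection{Switches}

We now remove the terms involving $c$. Suppose that $G_u(S)=\{xz\}$ and $G_v(S)=\{xy\}$ with $y\ne z$. Both $S-x+u$ and $S-x+v$ are independent, but their union is not. Hence
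\[W_{uv}=\{w\in S-x:uvw\in E(G)\}\]
is nonempty. If $W_{uv}\ne\{y\}$, we call the ordered pair $(u,v)$ a \emph{switch} from $(S,x)$ to $(S',x)$, where $S'=S-y+v\in\I$. Its \emph{mass} is $\eps^2/\max(1,r(S,x))$.

The new link $G_u(S')$ consists of the edge $xz$, the edges $vw$ for $w\in W_{uv}\setminus\{y\}$, and possibly $vx$. So it is covered by $\{x,v\}$, and neither of these vertices is a centre. Put $\theta=1/12$ if this link has three vertices, and $\theta=1/24$ otherwise.

We attach one more number $h\in[0,1]$ to each switch. If $r(S,x)>1$ then $h=0$. Suppose $r(S,x)\le1$. Among the vertices $v'$ with $G_{v'}(S)=\{xy'\}$ for some $y'\ne z$, let $O_u$ consist of those with $z\in W_{uv'}$, and let $R_u$ consist of those with $y',z\notin W_{uv'}$. For each $v'\in R_u$ fix $w(v')\in W_{uv'}$, and put
\[h=\|O_u\|+\tfrac12\|\{v'\in R_u:w(v')\ne y\}\|.\]

Let $C=0.024$. Each switch moves a charge equal to its mass times $\theta+Ch$ from $(S,x)$ to $(S',x)$.

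\begin{lemma}\label{out}
The charge leaving $(S,x)$ through switches is at least $c/(12r)$ if $r>1$, and at least $c/12+Cc^2/r$ if $r\le1$. (We read $c^2/r$ as $0$ when $r=0$.)
\end{lemma}

\begin{proof}
There are $c/\eps^2$ unordered pairs $\{u,v\}$ with links $\{xz\}$ and $\{xy\}$ for some $y\neq z$. If $W_{uv}$ is $\{y\}$ or $\{z\}$, then one ordering of the pair is a switch with $\theta=1/12$. Otherwise both orderings are switches. This accounts for $c/(12\max(1,r))$.

Let $r\le1$ and fix $u$. For every $v\in O_u\cup R_u$ the pair $(u,v)$ is a switch. For $i\in S-x$, let $b_i$ be the weight of the $v\in R_u$ with $G_v=\{xi\}$, and $b_i'$ the weight of those with $w(v)=i$. These two sets are disjoint, so
\[\sum_ib_ib'_i\le\frac14\sum_i(b_i+b'_i)^2\le\frac12\|R_u\|^2.\]
Consequently
\[\eps\sum_vh\ge\|O_u\|\bigl(\|O_u\|+\|R_u\|\bigr)+\tfrac14\|R_u\|^2=\bigl(\|O_u\|+\tfrac12\|R_u\|\bigr)^2.\]
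Each of our unordered pairs has $v\in O_u$, or $u\in O_v$, or both $v\in R_u$ and $u\in R_v$. Thus $\eps\sum_u(\|O_u\|+\frac12\|R_u\|)\ge c$. The vertices $u$ have total weight at most $r$, so Cauchy--Schwarz gives $\eps^2\sum h\ge c^2/r$.
\end{proof}

Now consider the switches \emph{arriving} at a pair $(S,x)$. From here on, links and parameters refer to this pair. For $u\notin S$ and $v\in S-x$, let $\eps\delta_{uv}$ be the total mass of the arriving switches of the form $(u,v)$, and let $\delta_u=\sum_v\delta_{uv}$. Such a switch starts at $(S-v+y,x)$ for some $y$ with $G_y(S)=\{xv\}$. For fixed $y$, each switch has mass at most $\eps^2$, and the masses sum over $u$ to at most $\eps$. Hence
\begin{equation}\label{delta}
\delta_{uv}\le d_{xv},\qquad\eps\sum_u\delta_{uv}\le d_{xv},\qquad\delta_u\le r,\qquad\eps\sum_u\delta_u\le r.
\end{equation}
The value $\theta=\theta_u$ of an arriving switch depends only on $G_u(S)$. So the arriving charge is $M+CM'$, where $M=\eps\sum_u\theta_u\delta_u$ and $M'$ is the sum of mass times $h$ over the arriving switches.

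\begin{lemma}\label{inh}
$CM'-N\le C(r-1.06)_+$.
\end{lemma}

\begin{proof}
Take an arriving switch $(u,v)$ with $h>0$, and let $z$, $y$, $O_u$ and $R_u$ be as at its starting pair. The event $\{z\in A,\ v\notin A\}$ has $\PP_x$-probability $1/6$. On this event $A$ misses the cover $\{x,v\}$ of $G_u$. So $u$ is a blocked neighbour of $x$ with $\nu\le2$, and also $O_u\cup R_u\subseteq U_A$.

On the same event $u$ is adjacent to all of $O_u$. It is adjacent to $v'\in R_u$ whenever $w(v')\in A$, which has conditional probability $1/2$ if $w(v')\ne y$. As $\|O_u\cup R_u\|\le1$ and $1-2^{-D}\ge\frac12\min(D,1)$, the conditional mean of $1-\lambda_u$ is at least $h/2$.

Hence $u$ contributes at least $(1-L)\eps h/12\ge1.06\,C\eps h$ to $N$. Use for each $u$ the largest such $h$. By~\eqref{delta} we get $rN\ge1.06\,CM'$ and $M'\le r$, and the lemma follows.
\end{proof}

When $r\le1$, put $\mu=\min\bigl(\eta/2,(1+\eta)/12\bigr)$ and $\zeta=\eta-\mu/L\ge0$.

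\begin{lemma}\label{intheta}
\[\Psi-\Phi+M-\eps\sum_ua_{ux}\le\begin{cases}
\frac12(\zeta-p)_+^2&\text{if }r\le1,\\
0&\text{if }1<r\le5/3,\\
(r-1)/12&\text{if }r>5/3.\end{cases}\]
\end{lemma}

\begin{proof}
Let $g=1-2^{-\ell}$, so that $\frac12\min(\ell,1)\le g\le L\ell$. Since $L\ell2^{-\ell}=-(1-g)\ln(1-g)\le g-g^2/2$, we have $\Psi-\Phi\le\E_x\Delta$, where
\[\Delta=2^{-X-Y}g\,(1-m-g/2).\]
If $\delta_{uv}>0$, then $\{x,v\}$ covers $G_u$ and neither vertex is a centre. The possibilities are as follows.
\begin{center}
\begin{tabular}{lcccc}
$G_u$ & $\theta_u$ & $P_{ux}$ & $a_{ux}$ & $\PP_x(u\sim x,\ v\in A)$\\ \hline
$2$-edge path & $1/12$ & $1/6$ & $1/12$ & $0$\\
triangle & $1/12$ & $1/3$ & $1/9$ & $1/6$\\
$2$-matching & $1/24$ & $1/4$ & $1/24$ & $1/12$\\
any other non-star & $1/24$ & $\ge1/6$ & $P_{ux}/6+1/24$ & $\ge0$\\ \hline
\end{tabular}
\end{center}

Suppose $r\le1$. Then $1-m=\eta-e-X$ and $\frac12\le2^{-X-Y}\le1$. Also
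\[g(\eta-e-g/2)\le\mu g/L+\tfrac12(\zeta-e)_+^2\le\mu\ell+\tfrac12(\zeta-p)_+^2.\]
Therefore $\Delta\le\mu\ell+\frac12(\zeta-p)_+^2-\frac14X\min(\ell,1)$. By the first two bounds in~\eqref{delta},
\[X\min(\ell,1)\ge\eps\sum_{u\sim x}\sum_{v\in A}\delta_{uv}.\]
Since $\E_x\ell=\eps\sum_uP_{ux}$, it is enough to check for each $u$ that
\[a_{ux}-\theta_u\delta_u+\frac14\sum_v\delta_{uv}\,\PP_x(u\sim x,\ v\in A)\ge\mu P_{ux}.\]
If $\delta_u=0$ this holds because $\mu\le1/6$. Otherwise use $\delta_u\le r$. In the four rows of the table the left side is at least $\eta/12$, $5/72$, $(1+\eta)/48$ and $P_{ux}/6$ respectively, and each of these suffices.

Suppose $r>1$. The table shows that $a_{ux}\ge\theta_u$ and $P_{ux}\ge1/6$ whenever $\delta_u>0$. So $\eps\sum_ua_{ux}\ge M/r$, and the expression in the lemma is at most $\E_x\Delta+(r-1)M/r$. By~\eqref{delta} we have $M/r\le1/12$, and also
\[\frac Mr\le\frac12\,\E_x\,\eps\sum_{u\sim x}\frac{\delta_u}r\le\frac12\,\E_x\min(\ell,1)\le\E_xg.\]
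With $Z=X+Y\le r$ we have $\Delta\le-2^{-Z}(r-1+Z)g\le0$, which settles the case $r>5/3$. If $r\le5/3$, then $(r-1)(2^Z-1)\le\frac23\cdot\frac32Z=Z$. Hence $\Delta\le-(r-1)g$, which settles the remaining case.
\end{proof}

\subsection{The final charges}

\begin{lemma}\label{final}
After all transfers, the charge of $(S,x)$ is at most $T-\beta(r)$.
\end{lemma}

\begin{proof}
We combine Lemmas~\ref{face}--\ref{intheta}. For $r>1$ it remains to show that
\[B(r)-C(r-1.06)_+-\frac{r-1}{12}\,\one_{r>5/3}\ge\beta(r).\]
We have $B'(r)=\frac{1-L}2-(1-Lr)2^{-r}$ and $B''(r)=L(2-Lr)2^{-r}$, and $B(1)=B'(1)=0$. On $[1,1.06]$ we have $B''>0.4$. This gives the inequality there, as well as $B(1.06)>10^{-4}$. On $[1.06,5/3]$ we have $B'\ge B'(1.06)>0.026>C$. Finally,
\[B(5/3)>0.077>C(5/3-1.06)+1/18+10^{-4},\]
and $B'>0.15>C+1/12$ for $r\ge5/3$.

For $r\le1$ it remains to show that $E_1+E_2\le B(r)-\beta(r)$, where
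\[E_1=\frac{\kappa c}6-\frac{Cc^2}r,\qquad E_2=\alpha p\Bigl(\eta-\frac34p\Bigr)+\frac12(\zeta-p)_+^2.\]
Expanding about $r=1$ gives
\[B(r)=\frac12\sum_{j\ge2}\Bigl(\frac{L^{j-1}}{(j-1)!}-\frac{L^j}{j!}\Bigr)\eta^j\ge0.226\eta^2+0.092\eta^3.\]
Maximising over $c$ and using $r(1+\eta/2)^2\le1$, we get
\[E_1\le\frac{r\kappa^2}{144C}\le0.14\eta^2.\]
As a function of $p$, the term $E_2$ is convex on $[0,\zeta]$, and it is at most $\eta^2/12$ for $p\ge\zeta$. So $E_2\le\max(\eta^2/12,\zeta^2/2)$. If $\zeta\le0.4\eta$, then $E_1+E_2\le0.224\eta^2$ and we are done.

Otherwise, since $\zeta\le\max(0.28\eta,\,0.88\eta-0.12)$, we have $\eta>1/4$ and $\zeta\le0.88\eta-0.12$. Now use $c\le r^2/2$ to get
\[E_1\le\frac L{12}\,\eta(1+\eta/2)(1-\eta)^2<0.0101,\]
the maximum being at $\eta=(\sqrt3-1)/2$. Also $E_1+\eta^2/12\le B(r)-\beta(r)$ as before, while
\[B(r)-E_1-\zeta^2/2\ge0.092\eta^3-0.1612\eta^2+0.1056\eta-0.0173.\]
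This cubic is increasing, as its derivative has negative discriminant. It exceeds $4\cdot10^{-4}$ at $\eta=1/4$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
The transfers preserve the total charge summed over $S\in\I$. By Lemma~\ref{final}, the expectation in Lemma~\ref{entropy} is therefore at most
\[\E_S\Bigl[\sum_{x\in S}T+\eps\sum_{u\notin S}\Bigl(J_u+\sum_xa_{ux}\Bigr)\Bigr]-\E_S\sum_{x\in S}\beta(r).\]
In the square bracket the constant terms of $T$ give $Ls/2$. By Lemma~\ref{outside}, a vertex $u\notin S$ contributes at most $\eps$ times
\[2\Bigl(1-\frac L2\Bigr),\qquad\Bigl(1-\frac L2\Bigr)+\Bigl(\frac12-\frac L6\Bigr)+\Bigl(\frac12-\frac L3\Bigr)\qquad\text{or}\qquad2-L,\]
according as its link is a single edge, a star or a non-star. All three numbers equal $2-L$. So the bracket is at most $Ls/2+(2-L)s/2=s$, as required.
\end{proof}

\section{The extremal 3-graphs}

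In this section $s=t-1=2k\ge4$ is fixed and $n\to\infty$. We keep the notation of Section~3, so $G$ is the complement of a $K_t$-free $3$-graph.

Given a partition $V_1,\dots,V_k$ of $V(G)$, call a triple \emph{inner} if it lies in one class, and \emph{crossing} otherwise. A triple is \emph{wrong} if it is an inner non-edge or a crossing edge. An $s$-set is \emph{balanced} if it has two vertices in every class.

\subsection{Stability}

\begin{proposition}\label{stable}
If $|\I|\ge(1-o(1))(\sqrt2\,n/s)^s$, then there is a partition into $k$ classes of size $n/k+o(n)$ with $o(n^3)$ wrong triples.
\end{proposition}

\begin{proof}
Since $r\le s/2$ always, Proposition~\ref{key} gives $\E_S\sum_x|r-1|=o(1)$. Let $\rho(S)$ be the weight of the vertices whose link is not a single edge. Then $\sum_xr\le s-\rho$, so $\E_S\rho=o(1)$. The switches arriving at $(S,x)$ have total mass at most $r\rho$, by~\eqref{delta}. Those leaving it have total mass at least $c/\max(1,r)$. Hence $\E_S\sum_xc=o(1)$.

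It follows that all but $o(n^s)$ sets $S\in\I$ are \emph{typical} in the following sense: $S$ splits into pairs $x_iy_i$, $1\le i\le k$, such that each class $V_i(S)=\{u:G_u=\{x_iy_i\}\}$ has size $n/k+o(n)$.

Suppose that $v\in V_i(S)$ and that both $S$ and $S'=S-x_i+v$ are typical. For $j\ne i$, the vertices of $V_j(S)$ still have $x_jy_j$ in their links with respect to $S'$. So $x_jy_j$ is a pair of $S'$, with the same class up to $o(n)$ vertices. The remaining pair must be $vy_i$, and its class is $V_i(S)$ up to $o(n)$ vertices.

Choose a uniformly random ordered $S\in\I$ and independent uniformly random vertices $v_1,\dots,v_s$. Let $S_j$ be obtained by replacing the first $j$ elements of $S$ by $v_1,\dots,v_j$. Any given $s$-set equals $S_j$ with probability $O(n^{-s})$. So with probability $1-o(1)$ no $S_j$ is an atypical member of $\I$. Fix a typical ordered $S$ for which this holds with conditional probability $1-o(1)$, and extend its classes to a partition $V_1,\dots,V_k$.

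Now condition on each $v_j$ lying in the class of the pair whose element it replaces. This event has probability bounded away from $0$. By induction on $j$, with probability $1-o(1)$ every $S_j$ is a typical member of $\I$ with the same classes as $S$, up to $o(n)$ vertices. Taking $j=s$, we see that almost every balanced set is independent, and that its pair in $V_i$ forms an edge with almost every vertex of $V_i$. Thus only $o(n^3)$ triples are wrong.
\end{proof}

\subsection{The exact result}

\begin{proof}[Proof of Theorem~\ref{exact}]
Equality holds in~\eqref{double} for $G_t(n)$, so the assertion about $K_t^-$ follows from the one about $K_{t-1}$. Let $G$ have no independent $(s+1)$-set, and subject to this let it maximise either $|\I|$ or the total number of independent sets. In both cases $|\I|=(1+o(1))(\sqrt2\,n/s)^s$. Take the partition given by Proposition~\ref{stable}.

We first arrange that every vertex lies in $o(n^2)$ wrong triples. As in Zykov's symmetrisation~\cite{Z}, one may replace a vertex $u$ by a copy of another vertex $v$, making all triples through both into edges. This creates no independent $(s+1)$-set. Only $O(n^{s-2})$ independent sets contain two given vertices, and only $O(n^{s-2})$ sets of size below $s$ contain a given vertex. So by maximality every vertex $u$ lies in at least $(1-o(1))s|\I|/n$ members of $\I$.

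All but $o(n^{s-1})$ independent $(s-1)$-sets contain no inner triple, and each such set lies in $n/k+o(n)$ balanced sets. Hence, for a random balanced set $Q$, the mean number of $x\in Q$ with $Q-x+u\in\I$ is at least $2-o(1)$. As $Q\in\I$ with probability $1-o(1)$, the link $G_u(Q)$ is a single edge with probability $1-o(1)$.

If $u$ formed edges with $\Omega(n^2)$ pairs joining two classes, then by convexity $G_u(Q)$ would have at least two edges with probability $\Omega(1)$. So this does not happen. The $k$ pairs $Q\cap V_i$ are chosen independently, and with probability $1-o(1)$ exactly one of them forms an edge with $u$. Therefore $u$ forms an edge with almost all pairs in one class, and with $o(n^2)$ other pairs. Move each vertex to the class determined in this way. Only $o(n)$ vertices move, since each of them lay in $\Omega(n^2)$ wrong triples. Now every vertex lies in $o(n^2)$ wrong triples.

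Call a pair \emph{heavy} if it lies in at least $n/(4k)$ crossing edges, and let $q$ be the number of heavy pairs. Each vertex is in $o(n)$ of them. Let $F\subseteq V_i$ be an inner non-edge. We claim that for some $j=j(F)\ne i$, only $o(n)$ vertices $w\in V_j$ make $F+w$ independent. Otherwise we could add two such vertices from each other class in $\Omega(n^{s-2})$ ways. Only $o(n^{s-2})$ of the resulting $(s+1)$-sets would contain an edge, a contradiction. In particular, $F$ contains a heavy pair.

We count the independent sets containing an inner triple $F$. There are $O(qn^{s-3})$ of size less than $s$. There are $o(qn^{s-2})$ of size $s$ that meet $V_{j(F)}$. An $s$-set missing $V_{j(F)}$ has four vertices in one class or three in each of two classes. If it is independent, it therefore contains two distinct heavy pairs, so there are again $o(qn^{s-2})$ such sets.

Let $q'\ge qn/(12k)$ be the number of crossing edges. Then $\Omega(q'n^{s-3})$ balanced sets are not independent. If $q'>0$, replacing $G$ by the disjoint union of the cliques on $V_1,\dots,V_k$ would thus strictly increase both counts. Hence $q'=q=0$, and so there are no inner non-edges either.

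Finally, the sequences $\binom y2$ and $1+y+\binom y2$ are strictly log-concave for large $y$, so the class sizes differ by at most one. The complement of $G$ is therefore $G_t(n)$.
\end{proof}

\end{document}
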